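\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\val}{\operatorname{val}}

\title{Submodular Optimization under Error:\\ Characterizing the Robust Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone submodular function whose values are reported with adversarial relative error $\epsilon$. No constant approximation is possible in general, and Hassidim and Singer asked for a characterization of the functions that are robust to such error. We give one for all classes closed under addition, and for all classes of matroid rank functions closed under deletion and direct sums. Our results are the following:
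\begin{itemize}
\item For every class closed under addition, every $\epsilon\in(0,1)$ and every $\gamma<1/2$, the best ratio attainable with $e^{n^\gamma}$ adaptive queries is \emph{exactly} the best ratio attainable from the $n$ singleton queries. At error $n^{-1/2+\gamma}$ the oracle is still worth no more than the exact singleton values;
\item Such a class is robust if and only if its members are within a constant factor of additive. Under a cardinality constraint, one polynomial-time algorithm that is not told the class comes within a factor $1-O(\epsilon)$ of the optimal ratio for all these classes;
\item A class of weighted matroid rank functions is robust if and only if large girth forces bounded density. Planar and cographic matroids admit a $1-O(\sqrt\epsilon)$ approximation, whereas graphic matroids admit no constant.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
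This paper asks which submodular functions can be optimized when their values are known only approximately. All objectives $f:2^N\to\mathbb{R}_+$ below are normalized, monotone and submodular. That is, $f(\emptyset)=0$, and the marginal $f_S(i)=f(S\cup i)-f(S)$ is nonnegative and can only decrease as $S$ grows. We write $n=|N|$, and $\OPT(f)$ or $\OPT$ for the largest value of a feasible set. With exact values, the greedy algorithm obtains a $1-1/e$ approximation under a cardinality constraint $|S|\le k$~\cite{NWF}. Following Hassidim and Singer~\cite{HS}, an oracle $\tf$ is \emph{$\epsilon$-erroneous} if
$$(1-\epsilon)f(S)\le \tf(S)\le(1+\epsilon)f(S)\qquad\text{for all } S\subseteq N.$$
The errors are chosen by an adversary. Throughout, $\kappa=\frac{1+\epsilon}{1-\epsilon}$, and the ratio of a randomized algorithm is measured in expectation.

Hassidim and Singer proved that for every fixed $\epsilon>0$, polynomially many queries give no constant ratio. Horel and Singer~\cite{HoS} extended this to $\epsilon=n^{-1/2+\gamma}$, and for coverage functions to $\epsilon=n^{-1/3+\gamma}$. On the positive side, additive functions lose only a factor $\kappa$, and bounded curvature also suffices for a constant ratio~\cite{HoS}. The discussion of adversarial error in~\cite{HS} ends with the problem of finding the boundary between these two behaviors.
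\begin{center}
\emph{Which classes of submodular functions are robust to adversarial error?}
\end{center}
We call a class \emph{robust} if, for some $\epsilon>0$, polynomially many queries to an $\epsilon$-erroneous oracle give a constant ratio under every cardinality constraint. We consider two kinds of classes.

\paragraph{Cones.} Many objectives are sums over users, data points or scenarios, and classes of such objectives are closed under addition.

\begin{definition*}
A class $\cF$ containing a nonzero function is a \textbf{cone} if it is closed under
\begin{enumerate}
\item nonnegative linear combinations of functions on a common ground set; and
\item substitution: if $f\in\cF$ has ground set $N$, $U\subseteq N$, and $\sigma:U\to N'$ is injective, then the function $S\mapsto f(\sigma^{-1}(S))$ on $N'$ belongs to $\cF$.
\end{enumerate}
\end{definition*}
Substitution renames elements, deletes elements and adds elements of no value. Every cone contains all additive functions. Examples are coverage, coverage of bounded frequency, facility location, sums of matroid ranks, functions of curvature at most $c$, and all submodular functions.

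\paragraph{Matroid classes.} Matroid rank functions are not closed under addition, and they behave differently.

\begin{definition*}
A \textbf{matroid class} $\cK$ is a class of matroids that is closed under isomorphism, deletion and direct sums, and has a member of positive rank. Its objectives are the weighted rank functions of its members: $f(S)$ is the largest weight of an independent subset of $S$.
\end{definition*}

\subsection{Main result}
Our main result identifies the optimal ratio for every cone at every constant error level. Let $\rho_\epsilon(\cF)$ be the best ratio of an algorithm that sees only the $n$ values $\tf(i)$ and has unlimited computation.

\begin{theorem*}[\ref{thm:main}]
For every cone $\cF$ and all fixed $\epsilon\in(0,1)$, $\gamma\in(0,1/2)$ and $\delta>0$, no randomized algorithm obtains a ratio of $\rho_\epsilon(\cF)+\delta$ with $e^{n^\gamma}$ queries to an $\epsilon$-erroneous oracle. None obtains $\rho_0(\cF)+\delta$ when the error is $n^{-1/2+\gamma}$. This holds for cardinality constraints, and for every family of matroid constraints closed under direct sums.
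\end{theorem*}

In the worst case, then, adaptivity, large queries and subexponential time contribute nothing once the values are slightly wrong. Three further results make the characterization explicit and algorithmic.
\begin{itemize}
\item \textbf{A single parameter.} Let $h(\cF)$ be the least positive integer $t$ such that, for every $f\in\cF$, a random set containing each element independently with probability $1/t$ has expected value at least $t^{-2}\sum_i f(i)$. The optimal ratio lies between $\frac{1}{(1+\kappa)h}$ and $\frac3h$. Consequently $\cF$ is robust if and only if $\sum_i f(i)/f(N)$ is bounded over $\cF$ (Theorem~\ref{thm:spread} and Corollary~\ref{cor:dichotomy}).

\item \textbf{A single algorithm.} For cardinality constraints, \textsc{Bucket-Search} runs in polynomial time and obtains a ratio arbitrarily close to $\rho_0(\cF)/\kappa^2$ on every cone $\cF$. It knows neither $\cF$ nor $\epsilon$ (Theorem~\ref{thm:bucket}).

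\item \textbf{Matroid classes.} Here queries beyond singletons do help, because they reveal short circuits. Let $d(\cK)$ be the limit, as the girth grows, of the largest ratio of size to rank in $\cK$. As $\epsilon\to0$ the optimal ratio lies between $1/d$ and $2/(1+\sqrt d)$. So $\cK$ is robust if and only if $d<\infty$, and it can be optimized almost exactly if and only if $d=1$. For unit weights we determine the ratio exactly (Corollary~\ref{cor:matroid}).
\end{itemize}
The two criteria have the same meaning. A class is robust precisely when a function that looks additive on small sets cannot be much smaller than additive on large sets. In a cone, any function can be made to look additive on small sets by splitting its elements. In a matroid class, the members that look additive are those of large girth. We do not classify classes that are of neither kind.

\subsection{Extensions}
Section~\ref{sec:ext} shows that the lower bound for cones also holds for correlated random noise with identical marginals. It also shows that the same classes are robust when the objective is $\tf$ itself.

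\subsection{Applications}
The following consequences, for cardinality constraints, are verified in Appendix~\ref{app:examples}.
\begin{itemize}
\item \textbf{Curvature.} For curvature at most $c$ the optimal ratio is exactly $(1-c)/\kappa$. With exact values it is $1-c/e$~\cite{SVW}. The dependence on $c$ in~\cite{HoS} is therefore optimal.

\item \textbf{Bounded arity.} For sums of functions of at most $r$ elements each, and for coverage functions in which each point is covered at most $r$ times, the optimal ratio is $\Theta(1/\sqrt r)$ at every fixed $\epsilon\in(0,1)$.

\item \textbf{Coverage and facility location.} No constant ratio is possible at error $n^{-1/2+\gamma}$. This lowers the error $n^{-1/3+\gamma}$ used for coverage in~\cite{HoS}.

\item \textbf{Graphs.} Weighted planar graphic matroids and weighted cographic matroids admit a $1-O(\sqrt\epsilon)$ approximation, although their curvature can be $1$. Graphic matroids of maximum degree $\Delta\ge3$ are robust, with a ratio bounded away from $1$. General graphic, transversal and laminar matroids are not robust.
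\end{itemize}

\subsection{Paper organization}
Sections~\ref{sec:cones} and~\ref{sec:matroids} present the algorithms for cones and for matroid classes. They are independent of each other, and their proofs are in Appendices~\ref{app:cones} and~\ref{app:matroids}. Section~\ref{sec:ext} gives the extensions, Section~\ref{sec:lower} proves the matching impossibility results, and Section~\ref{sec:related} discusses earlier work.

\section{Optimization for Cones}\label{sec:cones}
Fix a cone $\cF$ and a \emph{constraint family}. This is either the family of all cardinality constraints, or a nonempty family of matroids closed under isomorphism and direct sums. The constraint is known exactly to the algorithm.

For $x\in[0,1]^N$, the multilinear extension $F(x)$ is the expected value of $f$ on a set that contains each $i$ independently with probability $x_i$. We use the following rounding theorem~\cite{CCPV,CVZ}. Given $x$ in the convex hull of the independent sets of a matroid, one can sample in polynomial time, without evaluating $f$, an independent set $S$ with $\E f(S)\ge F(x)$ for every monotone submodular $f$.

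\subsection{The singleton game}
For $a\in\mathbb{R}_+^N$ and $\epsilon\in[0,1)$, let $\cF_\epsilon(a)$ consist of the functions $f\in\cF$ on $N$ with $(1-\epsilon)f(i)\le a_i\le(1+\epsilon)f(i)$ for all $i$. These are the functions consistent with the answers $a$ to the singleton queries.

\begin{definition*}
For a constraint $\cM$ on $N$, let $\val_\epsilon(a,\cM)$ be the largest $\rho\in[0,1]$ for which some distribution over feasible sets satisfies $\E f(S)\ge\rho\cdot\OPT(f)$ for all $f\in\cF_\epsilon(a)$. The \textbf{singleton ratio} is
$$\rho_\epsilon=\rho_\epsilon(\cF)=\inf_{a,\cM}\val_\epsilon(a,\cM),$$
where $\cM$ ranges over the constraint family.
\end{definition*}
The largest $\rho$ exists because the distributions form a compact set. By definition, $n$ queries suffice for the ratio $\rho_\epsilon$. This statement counts only queries; efficient algorithms follow below. We first record two operations available in every cone.

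\begin{lemma}\label{lem:closure}
Let $f\in\cF$.
\begin{enumerate}
\item \emph{(Thinning.)} For $q\in[0,1]^N$ there is $f^q\in\cF$ with $f^q(i)=q_if(i)$ for all $i$ and $(\min_i q_i)f\le f^q\le f$.
\item \emph{(Splitting.)} If $C_i$, $i\in N$, are disjoint nonempty subsets of a set $N'$, then the function $S\mapsto F\big((|S\cap C_i|/|C_i|)_{i\in N}\big)$ on $N'$ belongs to $\cF$.
\end{enumerate}
\end{lemma}
Thinning shows that the singleton ratio is continuous in the error.

\begin{lemma}\label{lem:continuity}
If $0\le\epsilon'\le\epsilon<1$ and $\kappa'=\frac{1+\epsilon'}{1-\epsilon'}$, then $\frac{\kappa'}{\kappa}\rho_{\epsilon'}\le\rho_\epsilon\le\rho_{\epsilon'}$.
\end{lemma}

For cardinality constraints the game can be replaced by a formula. Group the elements by their singleton values. A \emph{profile} prescribes how many elements to draw from each group, uniformly and without replacement. Let $\sym_k(f)$ be the largest expected value of a profile with at most $k$ elements.

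\begin{lemma}\label{lem:profile}
For cardinality constraints, $\rho_0=\inf\sym_k(f)/\OPT(f)$, where the infimum is over nonzero $f\in\cF$ and $k\ge1$.
\end{lemma}

\subsection{The Spread Greedy Algorithm}
Elements with large singleton values may be redundant with one another. The algorithm protects itself by spreading its choice over $t$ disjoint candidate solutions. In terms of $F$, the parameter from the introduction is
$$h=h(\cF)=\min\Big\{t\in\{1,2,\dots\}\ :\ F(\one/t)\ge t^{-2}\sum_i f(i)\ \text{ for all } f\in\cF\Big\},$$
with $h=\infty$ if there is no such $t$.

\begin{algorithm}[H]
\caption{\textsc{Spread-Greedy}}
\begin{algorithmic}[1]
\REQUIRE matroid $\cM$, integer $t$
\STATE $a_i\leftarrow\tf(i)$ for all $i$; \ $U\leftarrow\emptyset$
\FOR{$j=1,\dots,t$}
\STATE $B_j\leftarrow$ an independent subset of $N\setminus U$ of largest $a$-weight; \ $U\leftarrow U\cup B_j$
\ENDFOR
\RETURN the rounding of $x=\frac1t\sum_j\one_{B_j}$
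\end{algorithmic}
\end{algorithm}

\paragraph{Overview of the analysis.} The algorithm collects a $1/t$ fraction of $f(U)$. The part of the optimum outside $U$ weighs no more than any one $B_j$, and the definition of $h$ converts this weight into value. Conversely, a function that violates the defining inequality can be split into decoys, among which we hide a small additive solution.

\begin{theorem}\label{thm:spread}
If $h<\infty$, then \textsc{Spread-Greedy} with $t=h$ has ratio at least $\frac1{(1+\kappa)h}$ under every matroid constraint. For cardinality constraints, $\rho_\epsilon\le\rho_0\le 3/h$.
\end{theorem}

Together with Theorem~\ref{thm:main} this gives a dichotomy.

\begin{cor}\label{cor:dichotomy}
Let $\alpha=\sup\sum_i f(i)/f(N)$ over nonzero $f\in\cF$. If $\alpha<\infty$, a constant ratio is attainable in polynomial time for every fixed $\epsilon<1$ and all matroid constraints. If $\alpha=\infty$, then for every $\gamma\in(0,1/2)$ no constant ratio is attainable under cardinality constraints with $e^{n^\gamma}$ queries at error $n^{-1/2+\gamma}$.
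\end{cor}

\subsection{Bucket Search: One Algorithm for Every Cone}
Lemma~\ref{lem:profile} suggests searching over profiles. Two obstacles remain: singleton values are known only approximately, and there are too many profiles. We handle the first by bucketing and the second by rounding the profile up to a coarse grid.

\begin{algorithm}[H]
\caption{\textsc{Bucket-Search}}
\begin{algorithmic}[1]
\REQUIRE budget $k$, precision $\delta\in(0,1/2]$
\STATE $a_i\leftarrow\tf(i)$; \ $a_{\max}\leftarrow\max_i a_i$; \ $L\leftarrow\lceil\log_{1+\delta}(k/\delta)\rceil$; \ $u\leftarrow\delta k/L$
\STATE $B_l\leftarrow\{i:(1+\delta)^{-l}a_{\max}<a_i\le(1+\delta)^{1-l}a_{\max}\}$ for $l=1,\dots,L$
\FORALL{nonnegative integers $j_1,\dots,j_L$ with $\sum_l j_l\le L(1+1/\delta)$}
\FOR{$\lceil\ln(1/\delta)/\delta\rceil$ independent trials}
\STATE draw $\min\{|B_l|,\lfloor uj_l\rfloor\}$ elements uniformly from each $B_l$
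\STATE if more than $k$ were drawn, keep a uniformly random $k$ of them; record the set
\ENDFOR
\ENDFOR
\RETURN the recorded set with the largest value of $\tf$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:bucket}
For fixed $\delta$, \textsc{Bucket-Search} runs in polynomial time and makes $n+\mathrm{poly}(k)$ queries. For every cone $\cF$ and every $\epsilon\in[0,1)$, its ratio on $\cF$ is at least $\rho_0(\cF)/\kappa^2-5\delta$.
\end{theorem}

\section{Optimization for Matroid Classes}\label{sec:matroids}
In this section the objective is a weighted rank function from a matroid class $\cK$, and the constraint is $|S|\le k$. For a matroid $K$, let $|K|$ be its number of elements, $\rk(K)$ its rank, and $\varphi_K(s)$ the expected rank of a uniformly random set of $s$ elements. The function $\varphi_K$ is nondecreasing and concave, since its increments are the expected marginals along a random order.

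\begin{definition*}
For $g\ge1$, let $\cK_g$ consist of the nonempty members of $\cK$ with no circuit of size at most $g$. Set
$$d_g=\sup_{K\in\cK_g}\frac{|K|}{\rk(K)},\qquad \beta_g=\inf_{K\in\cK_g}\frac{\varphi_K(\rk(K))}{\rk(K)}.$$
The \textbf{hidden density} of $\cK$ is $d=\lim_g d_g$, and its \textbf{sampling ratio} is $\beta=\lim_g\beta_g$.
\end{definition*}
The limits exist, with $d$ possibly infinite, because $d_g$ is nonincreasing and $\beta_g$ is nondecreasing.

\subsection{The Girth Greedy Algorithm}
The oracle can decide independence for a few elements of comparable weight. Write $a_i=\tf(i)$ and $a(U)=\sum_{i\in U}a_i$. We say that $U$ \emph{passes} if $\tf(U)\ge a(U)/\kappa$.

\begin{lemma}\label{lem:test}
Let $W\ge2$ and $\epsilon\le\frac1{4gW}$. Let $U$ be a set of at most $g$ elements whose values $a_i$ are positive and within a factor $W$ of one another. Then $U$ passes if and only if it is independent.
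\end{lemma}

The algorithm is the usual greedy algorithm for matroids, restricted to the circuits it can see.

\begin{algorithm}[H]
\caption{\textsc{Girth-Greedy}}
\begin{algorithmic}[1]
\REQUIRE budget $k$, parameters $g,W,\epsilon$
\STATE $S\leftarrow\emptyset$
\FOR{each $i$ with $a_i>0$, in nonincreasing order of $a_i$, while $|S|<k$}
\STATE add $i$ to $S$ if $T\cup i$ passes for every $T\subseteq\{j\in S:a_j\le Wa_i\}$ with $|T|<g$
\ENDFOR
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\subsection{Approximation guarantee}
Rejected elements are spanned by earlier ones, so the only loss comes from accepted elements that close an unseen circuit. Within one range of weights such circuits are long, and $d_g$ bounds the loss. Across ranges the loss decays geometrically.

\begin{theorem}\label{thm:girth}
Let $W\ge2$ and $\epsilon\le\frac1{4gW}$. \textsc{Girth-Greedy} makes $n^{O(g)}$ queries and has ratio at least $\frac{1-1/W}{\kappa\,d_g}$. For unit weights, running it with no budget and returning a uniformly random subset of $\min\{k,|S|\}$ elements of its output gives ratio at least $\beta_g$.
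\end{theorem}

\begin{lemma}\label{lem:beta}
$1/d\le\beta\le 2/(1+\sqrt d)$.
\end{lemma}

Theorem~\ref{thm:matroidlower} shows that no algorithm beats $\beta$. Letting $g$ and $W$ grow in Theorem~\ref{thm:girth}, we obtain the following.

\begin{cor}\label{cor:matroid}
Consider the supremum of the ratios attainable on $\cK$ with polynomially many queries at some constant error $\epsilon>0$. For unit weights it equals $\beta$. For arbitrary weights it lies in $[1/d,\beta]$. In both cases it is positive if and only if $d<\infty$, and equals $1$ if and only if $d=1$.
\end{cor}

\section{Extensions}\label{sec:ext}
\subsection{Correlated Noise}
In the stochastic model of~\cite{HS} the oracle returns $\xi_Sf(S)$, where the multipliers are independent and identically distributed. If only independence is dropped, the bound for cones applies again.

\begin{cor}
Fix a cone, $b>0$, $\delta>0$ and $\gamma\in(0,1/2)$. No algorithm with $e^{n^\gamma}$ queries has ratio $\rho_0+\delta$ against all oracles $\xi_Sf(S)$ in which each $\ln\xi_S$ is uniform on $[-b,b)$.
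\end{cor}
\begin{proof}
Let $\tf$ be $\eta$-erroneous with $\eta=n^{-1/2+\gamma}$. Write $\tf(S)=e^{u_S}f(S)$, where $|u_S|\le2\eta$ for large $n$. Draw $V$ uniformly from $[-b,b)$, and let $\ln\xi_S$ be $V+u_S$ reduced modulo $2b$ into $[-b,b)$. Each $\ln\xi_S$ is uniform. With probability $1-o(1)$ we have $|V|<b-2\eta$, and then this oracle equals $e^V\tf$. An algorithm as in the statement, run on $e^V\tf$, would therefore have ratio $\rho_0+\delta-o(1)$ against $\tf$. This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{Approximate Submodularity}
One may instead wish to maximize $\tf$, as in~\cite{HoS}. A $\rho$-approximation for either of $f$ and $\tf$ is a $\rho/\kappa$-approximation for the other. The robust classes are therefore the same, and so are the limits of the optimal ratios as $\epsilon\to0$.

\section{Impossibility for Adversarial Error}\label{sec:lower}
Both proofs use a standard scheme. We draw a random instance and define a reference function $\psi$ that does not depend on the draw. The oracle answers $\psi(S)$ whenever the error bound permits, and answers truthfully otherwise. If each fixed query is answered by $\psi$ with high enough probability, the algorithm behaves as if it had been given $\psi$.

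\subsection{Cones}
The hard instance is extracted from the singleton game. The minimax theorem gives a list of functions that are consistent with the same singleton answers and have no good solution in common. We make many copies of the ground set, and secretly assign each copy to one function on the list. Each function is then split over its copies. Small queries see only singleton values, and large queries see only the average of the list.

\begin{theorem}\label{thm:main}
Fix a cone $\cF$, a constraint family, $\epsilon\in[0,1)$, $\gamma\in(0,1/2)$ and $\delta>0$. For infinitely many $n$, no randomized algorithm obtains a ratio of $\rho_\epsilon+\delta$ on $\cF$ with $e^{n^\gamma}$ queries to an $(\epsilon+n^{-1/2+\gamma})$-erroneous oracle. If $\epsilon>0$, the same holds for an $\epsilon$-erroneous oracle.
\end{theorem}

\begin{proof}
The second statement follows from the first, applied with $\delta/2$ and with some $\epsilon'<\epsilon$ satisfying $\rho_{\epsilon'}\le\rho_\epsilon+\delta/2$. Such an $\epsilon'$ exists by Lemma~\ref{lem:continuity}. To prove the first, let $\rho=\rho_\epsilon+\delta$. We may assume $\rho\le1$.

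\paragraph{A hard list.} Choose a constraint $\cM$ on a ground set $E$, and a vector $a$, with $\val_\epsilon(a,\cM)<\rho$. Every distribution over feasible sets satisfies $\E f(S)<\rho\,\OPT(f)$ for some $f\in\cF_\epsilon(a)$. For each $f$ this is an open condition on the distribution, so by compactness finitely many functions suffice. The minimax theorem gives a mixture of these functions for which the inequality holds, on average, against every feasible set. The inequality is strict, so the mixture can be taken rational and then, by repeating functions, uniform. We obtain $f_1,\dots,f_T\in\cF_\epsilon(a)$, with average $\bar f$, such that
\begin{equation}\label{eq:gap}
V:=\OPT(\bar f)<\rho V^\star,\qquad\text{where } V^\star:=\frac1T\sum_{\tau=1}^T\OPT(f_\tau).
\end{equation}
Add $\zeta|S|$ to each $f_\tau$ and $\zeta$ to each $a_i$, for a small $\zeta>0$. This preserves both consistency with $a$ and~\eqref{eq:gap}. We may therefore assume that all $f_\tau(i)$ are positive. Let $F_\tau$ and $\bar F$ be the multilinear extensions. Constants in asymptotic notation depend only on these fixed data.

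\paragraph{The instance.} Let $m\to\infty$, $M=Tm$ and $N=E\times[M]$, so that $n=\Theta(m)$. If $\cM$ is the cardinality constraint $k$, the new constraint is $|S|\le kM$. Otherwise it is the direct sum of $M$ copies of $\cM$. Partition $[M]$ uniformly at random into groups $G=(G_1,\dots,G_T)$ of size $m$. For $S\subseteq N$ define vectors in $[0,1]^E$ by
$$x^\tau_i=\frac{|\{c\in G_\tau:(i,c)\in S\}|}{m},\qquad x_i=\frac1T\sum_\tau x_i^\tau=\frac{|\{c:(i,c)\in S\}|}{M}.$$
The vector $x$ does not depend on $G$. The objective and the reference function are
$$f_G(S)=\frac1T\sum_\tau F_\tau(x^\tau),\qquad
\psi(S)=\begin{cases}\langle a,x\rangle & |S|\le\sqrt m,\\ \bar F(x) & |S|>\sqrt m.\end{cases}$$
By splitting and addition, $f_G\in\cF$. Placing an optimal set of $f_\tau$ in every copy $c\in G_\tau$ gives a feasible set, so $\OPT(f_G)\ge V^\star$. If $S$ is feasible, then $x$ lies in the convex hull of the feasible sets of $\cM$. The rounding theorem, applied to $\bar f$, then gives $\bar F(x)\le V$.

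\begin{claim}\label{clm:hide}
Let $\epsilon^\star=\epsilon+n^{-1/2+\gamma}$. For each fixed $S$, with probability $1-O(e^{-3n^\gamma})$ over $G$,
$$|\psi(S)-f_G(S)|\le\epsilon^\star f_G(S)\qquad\text{and}\qquad f_G(S)\le\bar F(x)+o(1).$$
The estimates are uniform in $S$.
\end{claim}
\begin{proof}
The derivative $\partial_iF_\tau(y)$ is the expected marginal of $i$ to a random set of other elements. That set is empty with probability at least $1-\|y\|_1$. Hence
\begin{equation}\label{eq:grad}
(1-\|y\|_1)f_\tau(i)\le\partial_iF_\tau(y)\le f_\tau(i).
\end{equation}
Let $s=|S|$ and $z=\|x\|_1=s/M$. Note that $\|x^\tau\|_1\le s/m=Tz$.

Suppose first that $s\le\sqrt m$, and let $A=\frac1T\sum_{\tau,i}f_\tau(i)x_i^\tau$. Integrating~\eqref{eq:grad} from $0$ to $x^\tau$ gives
$$(1-m^{-1/2})A\le f_G(S)\le A.$$
Consistency with $a$ gives $(1-\epsilon)A\le\psi(S)\le(1+\epsilon)A$. The relative error is thus at most $\epsilon+O(m^{-1/2})\le\epsilon^\star$. Moreover, $f_G(S)=O(m^{-1/2})$. Both assertions hold for every $G$.

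Suppose now that $s>\sqrt m$, and let $\lambda=3n^{\gamma/2}$. Since $\gamma<1/2$, we have $\lambda/\sqrt s=o(1)$. Each $mx_i^\tau$ is hypergeometric with mean $mx_i\le s$. The Chernoff bound holds for sampling without replacement~\cite{Hoe}, so
$$\Pr\big[\,|mx_i^\tau-mx_i|>\lambda\sqrt s\,\big]\le2e^{-\lambda^2/3}=2e^{-3n^\gamma}.$$
Assume that none of these $|E|T$ events occurs. Then $\|x^\tau-x\|_1=O(z\lambda/\sqrt s)$ for all $\tau$. Because $\sum_\tau(x^\tau-x)=0$, we may subtract $a$ from every gradient:
$$f_G(S)-\bar F(x)=\frac1T\sum_\tau\int_0^1\big\langle\nabla F_\tau(x+\theta(x^\tau-x))-a,\ x^\tau-x\big\rangle\,d\theta .$$
On these segments,~\eqref{eq:grad} and consistency with $a$ give $|\partial_iF_\tau-a_i|\le(Tz+\epsilon)f_\tau(i)$. Therefore
\begin{equation}\label{eq:dev}
|f_G(S)-\bar F(x)|=O\big((\epsilon+z)\,z\lambda/\sqrt s\big).
\end{equation}
This is $o(1)$ because $z\le|E|$, which proves the second assertion.

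By monotonicity, $F_\tau(x^\tau)\ge\max_if_\tau(i)x_i^\tau=\Omega(\|x^\tau\|_1)$, and so $f_G(S)=\Omega(z)$. Dividing~\eqref{eq:dev} by $f_G(S)$ bounds the relative error by
$$O(\epsilon\lambda/\sqrt s)+O(\lambda\sqrt s/M)=\epsilon\cdot o(1)+O(n^{-1/2+\gamma/2})\le\epsilon^\star.\qedhere$$
\end{proof}

\paragraph{Conclusion.} Let $\tf(S)=\psi(S)$ if $|\psi(S)-f_G(S)|\le\epsilon^\star f_G(S)$, and $\tf(S)=f_G(S)$ otherwise. This oracle is $\epsilon^\star$-erroneous. Fix the random bits of an algorithm, and run it on $\psi$. Its queries and its output are at most $e^{n^\gamma}+1$ sets that do not depend on $G$. With probability $1-o(1)$, Claim~\ref{clm:hide} holds for all of them. In that event the run on $\tf$ is identical, and the output has value at most $V+o(1)$.

Averaged over $G$ and the random bits, the ratio is at most $V/V^\star+o(1)$. By~\eqref{eq:gap} this is less than $\rho$ for large $m$. Hence for some fixed $G$ the expected ratio is less than $\rho$.
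\end{proof}

\subsection{Matroid classes}
Splitting is not available in a matroid class. Large girth takes its place.

\begin{theorem}\label{thm:matroidlower}
Fix a matroid class $\cK$, $\epsilon\in(0,1)$, $c\ge1$ and $\delta>0$. For infinitely many $n$, no randomized algorithm obtains a ratio of $\beta+\delta$ with $n^c$ queries to an $\epsilon$-erroneous oracle, even for unit weights.
\end{theorem}
\begin{proof}
Take an integer $g\ge2c+1$. Since $\beta_g\le\beta$, there is $K\in\cK_g$, of size $n_0$ and rank $r$, with $\varphi_K(r)/r<\beta+\delta/2$. Let $f$ be the rank function of the direct sum of $m$ copies of $K$, with its $n=mn_0$ elements labeled uniformly at random. Set $k=mr$, so that $\OPT=k$. Let $\psi(S)=|S|$ if $|S|\le n^{1/3}$, and $\psi(S)=\E f(S)$ otherwise. The oracle returns $\psi(S)$ when this is within the error bound, and $f(S)$ otherwise.

Fix a set $S$ of size $s$. If $s\le n^{1/3}$, then $f(S)=\psi(S)$ unless $S$ contains $g+1$ elements of one copy. This has probability at most
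$$m\binom{n_0}{g+1}\Big(\frac sn\Big)^{g+1}=O\big(n^{1-2(g+1)/3}\big)=o(n^{-c}).$$
If $s>n^{1/3}$, then $f(S)\ge s/n_0$, because $K$ has no loops. Exchanging one element changes the rank by at most $1$. Revealing the elements of $S$ one at a time and applying Azuma's inequality gives
$$\Pr\big[\,|f(S)-\psi(S)|>\epsilon f(S)\,\big]\le2e^{-\epsilon^2s/(2n_0^2)}=o(n^{-c}).$$

Fix the random bits of the algorithm. With probability $1-o(1)$ it receives the answers $\psi$, and so returns a set that does not depend on the labeling. Such a set meets each copy of $K$ in at most $r$ elements in expectation, and the intersection is uniform given its size. Since $\varphi_K$ is concave and nondecreasing, the expected rank of the set is at most $m\varphi_K(r)$. The expected ratio is thus at most $\beta+\delta/2+o(1)$. Averaging over the random bits and fixing a worst labeling completes the proof.
\end{proof}

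\section{More related work}\label{sec:related}
\paragraph{Adversarial error.} The closest works are those of Hassidim and Singer~\cite{HS} and Horel and Singer~\cite{HoS}. They give lower bounds for particular classes, from hand-built instances that hide an additive solution. Our proof of the bound $3/h$ uses the same idea. Roughgarden, Talgam-Cohen and Vondr\'ak~\cite{RTV} study the robustness of welfare maximization for particular classes of valuations. Other guarantees for general submodular functions assume an error that shrinks with $k$ or $n$~\cite{Agg,CDK}. We know of no earlier classification of robust classes.

\paragraph{Random noise and samples.} Independent persistent noise can be averaged out, and this has been extended to matroid constraints and non-monotone objectives~\cite{HWYZ,BCFLL}. Balkanski, Rubinstein and Singer~\cite{BRS} prove impossibility results when the values are exact but the queries are random samples.

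\paragraph{Symmetry gaps.} Hiding a random partition from a value oracle is a technique of~\cite{FMV,MSV}. Vondr\'ak~\cite{Von} made it a general method, in which a small instance is refined through its multilinear extension; our splitting operation is that refinement. His construction needs a symmetric instance, and perturbs the function so that an exact oracle reveals nothing. Here the error absorbs the fluctuations and the function stays in the given cone. This lets us start from an arbitrary minimax solution, which is why the lower bound is tight for every cone.

\paragraph{Algorithms with first-order information.} Feige and Jozeph~\cite{FJ} study algorithms for directed cut that use only the degree bias of each vertex. One-wise marginals also govern the sketching dichotomy for constraint satisfaction of Chou, Golovnev, Sudan and Velusamy~\cite{CGSV}. Keeping a few times $k$ elements of largest singleton value, or a few disjoint heavy bases, is a known way to build approximate kernels for vertex coverage~\cite{Man,HuS}. \textsc{Spread-Greedy} borrows this step. The rejection rule of \textsc{Girth-Greedy} is that of the greedy spanner~\cite{ADDJS}, applied within a window of weights.

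\appendix
\section{Optimization for Cones}\label{app:cones}
We use the following standard inequality. If a random set $U$ contains each element of $S$ with probability at least $q$, then
\begin{equation}\label{eq:sample}
\E f(S\cap U)\ge q f(S).
\end{equation}
To see this, order $S$ and let $w_i$ be the marginal of $i$ to its predecessors in $S$. Then $\sum_i w_i=f(S)$, and submodularity gives $f(S\cap U)\ge\sum_{i\in S\cap U}w_i$.

\subsection*{The singleton game}
\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $f^q(S)=\E f(S\cap U)$, where $U$ contains each $i$ independently with probability $q_i$. This is a convex combination of substitutions of $f$. The stated bounds follow from~\eqref{eq:sample} and monotonicity.

For splitting, choose $\sigma(i)\in C_i$ uniformly and independently. The stated function is $S\mapsto\E f(\sigma^{-1}(S))$, which is again a convex combination of substitutions.
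\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:continuity}]
The right inequality holds because $\cF_{\epsilon'}(a)\subseteq\cF_\epsilon(a)$. For the left one, given $a$, play an optimal distribution for error $\epsilon'$ and the vector $a'=\frac{1+\epsilon'}{1+\epsilon}a$. Any $f\in\cF_\epsilon(a)$ satisfies $\frac{a_i}{1+\epsilon}\le f(i)\le\frac{\kappa a_i}{1+\epsilon}$. Thin it to a function $f'$ with $f'(i)=\min\{f(i),\frac{\kappa'a_i}{1+\epsilon}\}$. Then $f'\in\cF_{\epsilon'}(a')$ and $\frac{\kappa'}{\kappa}f\le f'\le f$. Hence
$$\E f(S)\ge\E f'(S)\ge\rho_{\epsilon'}\OPT(f')\ge\tfrac{\kappa'}{\kappa}\rho_{\epsilon'}\OPT(f).\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Fix a nonzero $f$, and let $a$ be its vector of singleton values. Let $\pi$ be a uniformly random permutation of $N$ that preserves $a$. Each $f\circ\pi$ belongs to $\cF_0(a)$ and has the same optimum as $f$. For a fixed $S$, the set $\pi(S)$ is distributed according to a profile. So an optimal distribution for $a$ satisfies
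$$\rho_0\OPT(f)\le\E_S\E_\pi f(\pi(S))\le\sym_k(f).$$

Conversely, let $\rho$ be the infimum in the lemma, and suppose that $\val_0(a,\cM)<\rho$ for some cardinality constraint $\cM$. As in the proof of Theorem~\ref{thm:main}, there are $f_1,\dots,f_T\in\cF_0(a)$ satisfying~\eqref{eq:gap}. Build $f_G$ from them as in that proof, with $\epsilon=0$. The singleton value of $(i,c)$ is $a_i/M$, which does not depend on $G$. Profiles therefore do not depend on $G$ either, and there are only $\mathrm{poly}(m)$ of them.

For a fixed profile, its expected value under $f_G$ is the same for every $G$. Indeed, permuting the copies preserves the profile and acts transitively on the partitions $G$. We may thus average over $G$. Claim~\ref{clm:hide} and the boundedness of $f_G$ then show that every feasible profile has expected value at most $V+o(1)$. Since $\OPT(f_G)\ge V^\star$, the function $f_G$ has $\sym_{kM}(f_G)/\OPT(f_G)<\rho$ for large $m$. This is a contradiction.
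\end{proof}

\subsection*{The Spread Greedy Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Let $O$ be optimal, and let $U$ be the final union, so that $x=\one_U/t$. The set $O\setminus U$ is independent and available in every iteration. Hence $a(O\setminus U)\le a(B_j)$ for every $j$, and so $a(O\setminus U)\le a(U)/t$. It follows that
$$\OPT\le f(U)+\sum_{i\in O\setminus U}f(i)\le f(U)+\frac\kappa t\sum_{i\in U}f(i).$$
By~\eqref{eq:sample}, $f(U)\le tF(x)$. The definition of $h=t$, applied to the restriction of $f$ to $U$, gives $\sum_{i\in U}f(i)\le t^2F(x)$. Thus $\OPT\le(1+\kappa)tF(x)$, and rounding proves the first statement.

For the second, we show that $\rho_0\le\frac1t+\frac1{t+1}$ whenever some $f\in\cF$ has $F(\one/t)<t^{-2}\sum_if(i)$. Delete the elements of value zero. Thin $f$ slightly so that its singleton values are rational, which preserves the strict inequality. Then scale $f$ so that these values are integer multiples of $t$.

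For an integer $\ell$, split each element $i$ of the function $\ell f$ into a set $C_i$ of $\ell f(i)$ elements. Every new element has value $1$. Put $k=\frac\ell t\sum_if(i)$, and add $k$ further elements that each contribute $1$ additively. The resulting function is in $\cF$, has $(t+1)k$ elements, all of value $1$, and satisfies $\OPT=k$. Its best profile is a uniformly random set of $k$ elements.

The additive elements contribute $k/(t+1)$ to the expected value of this set. As $\ell\to\infty$, the fraction drawn from each $C_i$ tends to $1/(t+1)$ in probability. The contribution of the split elements, divided by $k$, therefore tends to
$$\frac{t\,F(\one/(t+1))}{\sum_if(i)}\le\frac{t\,F(\one/t)}{\sum_if(i)}<\frac1t.$$
Lemma~\ref{lem:profile} gives the claimed bound on $\rho_0$. If $2\le h<\infty$, take $t=h-1$ to get $\rho_0\le3/h$. If $h=\infty$, let $t\to\infty$. The case $h=1$ is trivial.
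\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
By~\eqref{eq:sample} and monotonicity, $f(N)/t\le F(\one/t)\le f(N)$. Hence $\sqrt\alpha\le h\le\lceil\alpha\rceil$. Now apply Theorems~\ref{thm:spread} and~\ref{thm:main}.
\end{proof}

\subsection*{Bucket Search}
\begin{proof}[Proof of Theorem~\ref{thm:bucket}]
The outer loop has at most $(e(2+1/\delta))^L$ iterations. For fixed $\delta$ this is polynomial in $k$. We may assume $\OPT>0$.

An element outside the buckets has $f(i)\le\frac{\delta a_{\max}}{k(1-\epsilon)}\le\frac{\delta\kappa}{k}\OPT$. Deleting all such elements leaves an optimum of at least $(1-\delta\kappa)\OPT$.

For $i\in B_l$ we have $b_l\le f(i)\le(1+\delta)\kappa b_l$, where $b_l=(1+\delta)^{-l}a_{\max}/(1+\epsilon)$. Thin the restriction of $f$ to the buckets so that each $i\in B_l$ has value exactly $b_l$. This gives $f'\in\cF$ with $\frac{f}{(1+\delta)\kappa}\le f'\le f$ on the buckets. By Lemma~\ref{lem:profile} applied to $f'$, there is a profile $(k_1,\dots,k_L)$, with $\sum_lk_l\le k$, whose expected value under $f$ is at least
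$$\frac{\rho_0(1-\delta\kappa)}{(1+\delta)\kappa}\OPT.$$

The algorithm tries $j_l=\lceil k_l/u\rceil$, since these numbers sum to at most $L/\delta+L$. In that iteration it draws at least $k_l$ elements from each $B_l$, and at most $(1+\delta)k$ elements in all. By monotonicity and~\eqref{eq:sample}, a set recorded in that iteration has expected value
$$\mu\ge\frac{\rho_0(1-\delta\kappa)}{(1+\delta)^2\kappa}\OPT,\qquad\text{and hence}\qquad \mu\ge\Big(\frac{\rho_0}{\kappa}-3\delta\Big)\OPT.$$
Its value never exceeds $\OPT$, so it is at least $\mu-\delta\,\OPT$ with probability at least $\delta$. Some trial reaches this value with probability at least $1-\delta$. The final comparison by $\tf$ loses at most a factor $\kappa$. The expected ratio is therefore at least $\rho_0/\kappa^2-5\delta$.
\end{proof}

\section{Optimization for Matroid Classes}\label{app:matroids}
\begin{proof}[Proof of Lemma~\ref{lem:test}]
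If $U$ is independent, then $\tf(U)\ge(1-\epsilon)\sum_{i\in U}f(i)\ge a(U)/\kappa$. If $U$ is dependent, a heaviest independent subset omits some $j\in U$, and $a_j\ge a(U)/(gW)$. Hence
$$\tf(U)\le\kappa\,(a(U)-a_j)\le\kappa\Big(1-\frac1{gW}\Big)a(U)<\frac{a(U)}{\kappa}.$$
The last step uses $\kappa^{-2}\ge(1-2\epsilon)^2>1-\frac1{gW}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
By Lemma~\ref{lem:test}, every test is answered correctly. This has two consequences.
\begin{enumerate}
\item A subset of $S$ whose $a$-values are within a factor $W$ of one another has no circuit of size at most $g$. The last element of such a circuit would have been rejected.
\item A rejected element is spanned by elements accepted before it. Indeed, the set $T$ that caused the rejection is independent by (1), while $T\cup i$ is dependent.
\end{enumerate}
Let $f_a$ be the weighted rank function with weights $a$, so that $(1-\epsilon)f\le f_a\le(1+\epsilon)f$. Writing $X_\theta=\{i\in X:a_i>\theta\}$, we have $f_a(X)=\int_0^\infty\rk(X_\theta)\,d\theta$.

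If the algorithm ends with $|S|<k$, then (2) gives $\rk(S_\theta)=\rk(N_\theta)$ for all $\theta\ge0$, and $S$ is optimal for $f_a$. Otherwise let $\theta^\star$ be the $a$-value of the last accepted element. For $\theta\ge\theta^\star$ we again have $\rk(S_\theta)=\rk(N_\theta)$. For $\theta<\theta^\star$ we have $S_\theta=S$, and every feasible set has rank at most $k$. Thus
\begin{equation}\label{eq:layers}
\OPT(f_a)\le f_a(S)+\theta^\star(k-\rk(S)).
\end{equation}

Partition $S$ into the sets $S^j=\{i\in S:W^j\theta^\star\le a_i<W^{j+1}\theta^\star\}$ for $j\ge0$. By (1) and closure under deletion, $|S^j|\le d_g\rk(S^j)$. Also $W^j\theta^\star\rk(S^j)\le f_a(S)$. Summing over $j$, and treating $j=0$ separately, gives
$$\theta^\star k\le d_g\,\theta^\star\rk(S)+\frac{d_g}{W-1}f_a(S).$$
Substitute this into~\eqref{eq:layers}, and use $d_g\ge1$ and $\theta^\star\rk(S)\le f_a(S)$. We obtain $\OPT(f_a)\le d_g\frac W{W-1}f_a(S)$. Passing from $f_a$ to $f$ loses a factor $\kappa$.

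For unit weights, all positive $a_i$ are within a factor $\kappa\le W$ of one another. With no budget, the output spans the matroid by (2). If the rank $r$ is positive, the restriction $K$ to the output is in $\cK_g$ by (1). Now $\OPT=\min\{k,r\}$. Since $\varphi_K$ is concave and nondecreasing, the random subset has expected rank at least $\min\{k,r\}\,\varphi_K(r)/r\ge\beta_g\OPT$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Let $K\in\cK_g$ have rank $r$ and density $D=|K|/r$. By~\eqref{eq:sample}, $\varphi_K(r)\ge r/D$. Hence $\beta_g\ge1/d_g$.

For the other direction, take the direct sum of $u$ copies of $K$ and $v$ coloops, which is again in $\cK_g$. Put $\theta=v/(ur)$. A uniformly random set whose size is the rank $ur+v$ contains each element with probability $\frac{1+\theta}{D+\theta}$. Its expected rank is at most $ur+v\frac{1+\theta}{D+\theta}$. Therefore
$$\beta_g\le\frac1{1+\theta}+\frac\theta{D+\theta}.$$
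Letting $\theta$ tend to $\sqrt D$ through the rationals gives $\beta_g\le2/(1+\sqrt D)$. Now take the supremum over $D$, and let $g\to\infty$.
\end{proof}

\section{Examples}\label{app:examples}
\paragraph{Curvature.} The functions satisfying $f_{N\setminus i}(i)\ge(1-c)f(i)$ for all $i$ form a cone. They obey $f(S)\ge(1-c)\sum_{i\in S}f(i)$, so a feasible set of largest $a$-weight has ratio at least $(1-c)/\kappa$.

For the converse, take $a=\one$ and a uniformly random set $X$ of size $k$, and let
$$f(S)=\frac{|S\cap X|}{1-\epsilon}+\frac{(1-c)|S\setminus X|+c\min\{1,|S\setminus X|\}}{1+\epsilon}.$$
This function is in $\cF_\epsilon(a)$. Every fixed feasible set has expected ratio at most $k/n+(1-c+c/k)/\kappa$. Taking $n\gg k\gg1$ gives $\rho_\epsilon=(1-c)/\kappa$.

\paragraph{Bounded arity.} The inequality defining $h$ is linear in $f$, so it suffices to check one term on at most $r$ elements. Let $R$ contain each of these elements independently with probability $1/t$. The value $f(R)$ is at least the average of $f(i)$ over $i\in R$. By Jensen's inequality,
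$$F(\one/t)\ge\sum_i\frac{f(i)}{t}\,\E\Big[\frac1{|R|}\,\Big|\,i\in R\Big]\ge\frac{\sum_if(i)}{t+r-1}.$$
Thus $h\le\lceil\sqrt r\rceil+1$. The coverage function $\min\{1,|S|\}$ on $r$ elements shows that $h\ge\sqrt r$. Any cone containing this function for all $r$ has $h=\infty$. This applies to coverage, facility location and sums of matroid ranks.

\paragraph{Graphs.} Let $g\ge2$. By Euler's formula, a connected planar graph on $v$ vertices that has a cycle, but none of length at most $g$, has at most $\frac{g+1}{g-1}(v-2)$ edges. So planar graphic matroids have $d_g\le\frac{g+1}{g-1}$.

For a cographic matroid in $\cK_g$, every bond of the graph has more than $g$ edges. If the graph has $m$ edges, at most $2m/(g+1)$ vertices meet an edge that is not a loop. The cographic rank is then at least $m-2m/(g+1)$, and again $d_g\le\frac{g+1}{g-1}$. In both cases, Theorem~\ref{thm:girth} with $g=W=\lfloor1/(2\sqrt\epsilon)\rfloor$ gives ratio $1-O(\sqrt\epsilon)$.

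For every $\Delta\ge3$ there are $\Delta$-regular graphs of arbitrarily large girth~\cite{ES}. In a graph with no cycle of length at most $g$, every component is a tree or has more than $g$ vertices. Graphic matroids of maximum degree $\Delta$ therefore have $d=\Delta/2$, and general graphic matroids have $d=\infty$. Transversal and laminar matroids include all uniform matroids, so they also have $d=\infty$.

\end{document}
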